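# Non-ergodicity of the ring of quartic oscillators and failure of the finite heat bath fluctuation formula

Claude

*Autonomous unpublished manuscript*

## Abstract

The finite heat bath ensemble predicts the square relative fluctuation (SRF) of the energy of a part of a homogeneous Hamiltonian system. Potiguar and Costa found that simulations of a chain of quartic oscillators reproduce this prediction, and concluded that the chain is ergodic. We prove that the periodic chain is not ergodic, at any energy, for every sufficiently large number $N$ of oscillators. Each energy surface contains a set of invariant tori of positive measure. On this set the SRF of a single kinetic energy tends to $2/7$, while the prediction tends to $2$. The SRF of the potential energy is smaller than any given power of $1/N$, while the prediction is $8/(3N+4)$. The Hamiltonian is scale invariant and has no small parameter, and no genericity assumption is made.

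PACS: 05.20.-y, 05.45.-a

## 1 Introduction

A system in contact with a finite heat bath follows Tsallis' power law when the phase volume of the bath is a power of its energy [1,2]. Adib et al. [3] showed that homogeneous Hamiltonians have this property, and tested it on a chain with quartic on-site and coupling potentials. They left the ergodicity of the chain open, calling its analysis a formidable task. Potiguar and Costa computed the SRF in this ensemble [4], measured it in the same chain, and took the agreement as evidence of ergodicity [5].

The usual tool for disproving ergodicity is the KAM theorem. Rink [6] and Henrici and Kappeler [7] verified its hypotheses for Fermi–Pasta–Ulam (FPU) chains, and Christov [8] did so for Klein–Gordon chains; see [9] for a recent survey. These results hold at low energy, where the harmonic terms dominate. The quartic chain has no harmonic terms, and all its energy surfaces are equivalent. Its breathers have been studied [10], but we know of no proof that it has invariant tori of positive measure.

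We look for tori near a wave in which the phase of the oscillators turns once around the ring. Averaging over the common oscillation, as James did for a chain with purely nonlinear coupling [11], leaves a stretched FPU chain with corrections of order $N^{-2}$. The leading part of its normal form is known from [7]. The corrections, however, may create exact four-wave resonances, beyond those of the FPU spectrum [6,12], and there is no parameter with which to avoid them. Our main step is to show that exciting the longest phonon detunes all of them at once. The general idea of using amplitudes as parameters is standard in KAM theory [13].

Section 2 recalls the ensemble formula and states the theorem. Section 3 contains the proof, starting with one oscillator and then passing to the ring. Section 4 discusses what the result means for simulations, and section 5 concludes.

## 2 Ensemble and time averages of the relative fluctuation

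Let $H=E_1+E_2$, where the two parts depend on different variables and have phase volumes with exponents $d_i=q_i/(q_i-1)$. In the microcanonical ensemble $E_1/H$ has a beta distribution, so its SRF is $d_2/[d_1(d_1+d_2+1)]$. This is the formula of [4].

We consider
$$H=\sum_{n=1}^N\frac{p_n^2}{2}+U,\qquad U=\sum_{n=1}^N\left[\frac{x_n^4}{4}+\kappa\,\frac{(x_{n+1}-x_n)^4}{4}\right],\qquad x_{N+1}=x_1 .$$
The Hamiltonian of [3,5] has $\kappa=1$. The boundary condition is not stated in [5], and we take it to be periodic. The predictions tested there are
$$\mathrm{SRF}(p_1^2/2)=2\,\frac{3N-2}{3N+4},\qquad \mathrm{SRF}(U)=\frac{8}{3N+4}.\tag{1}$$
A simulation measures instead $\mathcal R[f]=\overline{f^2}/\overline f^{\,2}-1$, where the bar is the time average along one orbit. Ergodicity would make $\mathcal R$ equal to (1) almost everywhere.

**Theorem.** *Fix $0<\kappa\le 3/2$ and $m>0$. There are $N_0$ and $C$ with the following property. For every $N\ge N_0$ and every $E>0$, the surface $H=E$ contains an invariant set of positive microcanonical measure, made of $N$-dimensional tori with quasi-periodic motion, on which*
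$$\left|\mathcal R[p_n^2/2]-\frac27\right|\le \frac{C}{N^2}\quad(1\le n\le N),\qquad \mathcal R[U]\le N^{-m}.$$
*In particular, the ring is not ergodic on any energy surface.*

## 3 The models

Constants in $O(\cdot)$ do not depend on $N$. Errors in functions of angles are measured in the supremum norm on a fixed complex strip.

### 3.1 The single quartic oscillator

Let $\phi$ be a $2\pi$-periodic nonconstant solution of $\phi''=-\phi^3$. Define $\ell$ by $2\phi'^2+\phi^4=3\ell$, and write $\langle\cdot\rangle$ for the mean over a period. Then
$$(\phi\phi')'=3\phi'^2-3\ell,\qquad (\phi\phi'^3+3\ell\phi\phi')'=7\phi'^4-9\ell^2 .$$
Hence $\langle\phi'^2\rangle=\langle\phi^4\rangle=\ell$ and $\langle\phi'^4\rangle=9\ell^2/7$. The kinetic energy of one oscillator therefore has SRF $2/7$.

Put $M_j=\langle\phi^2\phi'^{2j}\rangle$. Averaging $(\phi^3\phi'^{2j-1})'$ gives $(4j+1)M_j=3(2j-1)\ell M_{j-1}$, so
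$$M_1=\tfrac35\ell M_0,\qquad M_2=\ell M_1,\qquad M_3=\tfrac{15}{13}\ell^2M_1.\tag{2}$$
The Cauchy–Schwarz inequality gives $M_0\le\sqrt\ell$.

Finally, set $x=(1+J)^{1/3}\phi(\psi)$ and $p=(1+J)^{2/3}\phi'(\psi)$. Then $dx\wedge dp=\ell\,d\psi\wedge dJ$, and the energy is $\frac34\ell(1+J)^{4/3}$.

### 3.2 The ring near a travelling wave

We use these variables at every site. The Hamiltonian becomes $H/\ell=H_0+W$, where $H_0=\frac34\sum(1+J_n)^{4/3}$ and $W$ is the coupling. Define
$$\delta=\frac{2\pi}{N},\qquad b=\frac{9\kappa\ell}{7},\qquad \eta=\sqrt b\,\delta^2,\qquad a=\frac{\kappa M_0}{10\sqrt b}.$$
The hypothesis $\kappa\le3/2$ is used only in the inequality
$$0<a\le\frac{\sqrt{7\kappa}}{30}<\frac19.\tag{3}$$

We introduce the scaled variables
$$\psi_n=\delta(n+Q_n),\qquad J_n=3\eta P_n,\qquad u_n=Q_{n+1}-Q_n,$$
with $Q_{n+N}=Q_n$. The set $u=P=0$ is a circle of states whose phase turns once around the ring. Put $V(u)=(1+u)^4/12$ and $F_n=V'(u_n)-V'(u_{n-1})$.

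**Lemma 1.** *Fix $L$ and let $N$ be large. There is a canonical transformation, commuting with the lattice shift and moving $\psi_n$ by $O(\delta^2)$ and $J_n$ by $O(\delta^3)$, with the following effect. After time is rescaled, the Hamiltonian is $K=K^0+O(N^{-L})$ on a complex neighbourhood of fixed size of the circle $u=P=0$. Here $K^0$ is a sum of translates of a polynomial in finitely many $u_n,P_n$, and*
$$K^0=\frac1\eta\sum P_n+\sum\Big[\frac{P_n^2}2+V(u_n)\Big]+\eta\,(K_A+aK_B+a'K_C)+O(\delta^3).\tag{4}$$
*The error refers to the coefficients of that polynomial, $a'$ is a constant, and*
$$K_A=\sum\Big[-\tfrac13P_n^3+\tfrac16(P_n+P_{n+1})(1+u_n)^4\Big],$$
$$K_B=\tfrac12\sum\Big[F_n^2+V''(u_n)(P_{n+1}-P_n)^2\Big],\qquad K_C=\sum(1+u_n)^6 .$$

*Proof.* Let $r_n=\psi_{n+1}-\psi_n$, taken as a small real number. Give $r_n$ weight 1 and $J_n$ weight 2. We work with sums of translates of analytic functions of one phase and finitely many $r_n,J_n$. The Poisson bracket of two such sums, of weights at least $v$ and $v'$, has weight at least $v+v'-3$.

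Let $\langle\cdot\rangle$ also denote the mean over a common shift of all phases. The operator $\mathcal D=\{\cdot,H_0\}$ equals $\partial=\sum\partial_{\psi_n}$ plus an operator that raises the weight and commutes with the mean. It can therefore be inverted on functions of zero mean, up to any weight.

Since $W$ has weight 4, finitely many Lie transformations, with generators of weight at least 4, remove the dependence on the common phase up to any prescribed weight. The generators have bounded range. On the domain $r=O(\delta)$, $J=O(\delta^2)$, their flows thus move $\psi$ by $O(\delta^2)$ and $J$ by $O(\delta^3)$, uniformly in $N$. A remainder of weight $v$ is $O(N\delta^v)$.

It remains to compute the result up to weight 6. Let $\chi$ have zero mean and solve $\mathcal D\chi=W-\langle W\rangle$. The weight 4 parts of $W$ and $\chi$ do not contain $J$, so $\{W,\chi\}$ has weight at least 6. Up to weight 6 the normal form is therefore $H_0+\langle W\rangle+\frac12\langle\{W-\langle W\rangle,\chi\}\rangle$.

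We expand each bond about its mean phase. With $\bar J=(J_n+J_{n+1})/2$ and $\Delta J=J_{n+1}-J_n$,
$$x_{n+1}-x_n=(1+\tfrac13\bar J)\phi'r_n+\tfrac13\phi\,\Delta J+\tfrac1{24}\phi'''r_n^3+\dots$$
The weight 5 term of $W$ has zero mean, and
$$\langle W\rangle=\sum\Big[\frac b4r_n^4+\frac b3\bar Jr_n^4+\frac{\kappa M_1}{6\ell}r_n^2(\Delta J)^2+\mathrm{const}\cdot r_n^6\Big]+\dots$$

For the bracket, put
$$R_n=\frac{\kappa}{\ell}(r_{n-1}^3-r_n^3),\qquad \alpha=\tfrac17(\phi\phi'^3+3\ell\phi\phi'),\qquad \beta=\tfrac13\phi\phi'^3 .$$
To leading weight, the derivatives of $W-\langle W\rangle$ in $\psi_n$ and $J_n$ are $R_n\alpha'$ and $R_n\beta$. Differentiating the equation for $\chi$ gives $\partial_{\psi_n}\chi=R_n\alpha$ and $\partial(\partial_{J_n}\chi)=R_n(\beta-\alpha/3)$. By (2), $\langle\alpha^2\rangle=\frac{30}{91}\ell^2M_1$ and $\langle\alpha\beta\rangle=\frac{18}{91}\ell^2M_1$. An integration by parts then shows that the bracket contributes
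$$\sum R_n^2\Big\langle\frac{\alpha^2}6-\alpha\beta\Big\rangle=-\frac{\kappa^2M_1}{7}\sum(r_n^3-r_{n-1}^3)^2 .$$

Also $H_0=\sum(\frac34+J_n+\frac16J_n^2-\frac1{27}J_n^3+\dots)$. We pass to scaled variables and divide by $3\eta^2$. This gives (4), with the term $\eta aK_B$ replaced by
$$\frac{\kappa M_1\delta^2}{\ell}\sum\Big[\tfrac12V''(u_n)(P_{n+1}-P_n)^2-\tfrac13F_n^2\Big].$$
Along the leading FPU flow,
$$\frac{d}{dt}\sum V'(u_n)(P_{n+1}-P_n)=\sum\big[V''(u_n)(P_{n+1}-P_n)^2-F_n^2\big].$$
One more Lie transformation thus makes the two coefficients equal while keeping their sum. That sum is $\kappa M_1\delta^2/(6\ell)=\eta a$. ∎

We call a quantity *negligible* if it is $O(N^{-L+L_0})$, with $L_0$ independent of $L$. We take $L$ as large as needed.

### 3.3 The phonons

We interleave the variables by $y_{2n}=-P_n$ and $y_{2n+1}=u_n$. The equations of $K^0$ become $\dot y=-D\nabla K^0$, where $(Dy)_k=y_{k+1}-y_{k-1}$. Write
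$$y_k=(2N)^{-1/2}\sum_\theta\hat y_\theta e^{ik\theta},\qquad \theta\in\frac\pi N\mathbb Z \bmod 2\pi .$$
The components $\theta=0,\pi$ are multiples of $Y=\sum P_n$, which is conjugate to $\bar Q=N^{-1}\sum Q_n$. From now on, the angle of a mode differs from $0$ and $\pi$. We abbreviate $s_i=\sin\theta_i$ and $c_i=\cos\theta_i$.

The quadratic part couples only $\theta$ and $\theta+\pi$, and the Poisson structure has opposite signs on these two modes. After the factor $-2i\sin\theta$ is removed, the linear equations have a $2\times2$ matrix with eigenvalues near $\pm1$. They are therefore diagonalized by a change $\hat y\to w$ that preserves the Poisson structure, is analytic in $\theta$, and is $O(\eta)$-close to the identity. At $Y=0$, up to a constant,
$$K^0=\frac12\sum\gamma(\theta)|w_\theta|^2+\frac{1}{3!\sqrt{2N}}\sum\Gamma_3\,w_{\theta_1}w_{\theta_2}w_{\theta_3}+\frac1{4!\,2N}\sum\Gamma_4\,w_{\theta_1}\cdots w_{\theta_4}+\dots$$
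In each nonlinear term the angles add up to $0$ or $\pi$ modulo $2\pi$. The functions $\gamma,\Gamma_3,\Gamma_4$ are analytic in the angles and in $\delta$, and have no other dependence on $N$. At $\delta=0$ we have $\gamma=1$, while $\Gamma_3$ and $\Gamma_4$ equal $1$ for sum $0$ and $-1$ for sum $\pi$.

The frequency $\Omega(\theta)=2\gamma(\theta)\sin\theta$ is odd in $\theta$. For $\theta=j\pi/N$, $1\le j\le N-1$, the canonical amplitude is $z_j=w_\theta/\sqrt{2\sin\theta}$ and the action is $I_j=|z_j|^2$. We also set $I_0=Y$.

If $\theta_1+\dots+\theta_4=0$, then for every integer $j$,
$$\sum_{i=1}^4\sin j\theta_i=-4\prod_{i=2}^4\sin\frac{j(\theta_1+\theta_i)}2 .$$
Applying this to the sine series of $\Omega$, we get
$$\sum_{i=1}^4\Omega(\theta_i)=-8\,(1+O(\eta))\prod_{i=2}^4\sin\frac{\theta_1+\theta_i}2,\tag{5}$$
and the factor $1+O(\eta)$ is analytic. Triples with sum $0$ are the case $\theta_1=0$. Triples with sum $\pi$ reduce to these when all three angles are shifted by $\pi$. For the FPU spectrum itself, the resulting absence of three-wave resonances is due to Beukers and Rink; see [6,7].

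Thus the frequency sum is at least $\mathrm{const}\cdot N^{-3}$ in modulus for every triple. The same holds for every quartet of sum $0$ that does not consist of two opposite pairs. Opposite pairs give the terms that depend only on the actions. The remaining quartets have sum $\pi$, and we call them *Umklapp quartets*.

Eliminating the cubic terms produces the exchange function
$$X(\theta_1,\theta_2)=-\sum_{\theta_3}\frac{2s_3\,|\Gamma_3(\theta_1,\theta_2,\theta_3)|^2}{\Omega(\theta_1)+\Omega(\theta_2)+\Omega(\theta_3)},$$
where $\theta_3$ takes the values $-\theta_1-\theta_2$ and $\pi-\theta_1-\theta_2$. By (5), $s_1s_2X$ is analytic, uniformly in $\delta$.

Write the part of the normal form that is quadratic in the actions as $\frac12TI\cdot I$. For $\theta_1=j\pi/N$ and $\theta_2=k\pi/N$ with $j\ne k$, the second order Birkhoff formula gives
$$T_{jk}=\frac2N s_1s_2\,G(\theta_1,\theta_2),\qquad T_{jj}=\frac{s_1^2}{N}\big[\Gamma_4(\theta_1,-\theta_1,\theta_1,-\theta_1)+X(\theta_1,\theta_1)\big],$$
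where
$$G=\Gamma_4(\theta_1,-\theta_1,\theta_2,-\theta_2)+X(\theta_1,\theta_2)+X(\theta_1,-\theta_2).$$
The function $s_1s_2G$ is analytic and odd in each angle, so $G$ is analytic too.

**Lemma 2.** *We have*
$$\gamma(\theta)=1+\eta\Big[-\tfrac43\cos\theta+4a\sin^2\theta+\mathrm{const}\Big]+O(\delta^3),$$
$$G=-1+\eta\Big[\tfrac83(c_1+c_2)-12a(s_1^2+s_2^2)+\mathrm{const}\Big]+O(\delta^3).$$
*Moreover, $\|T^{-1}\|=O(N)$, $NT_{11}=2+o(1)$, and $NT_{1j}=O(1/N)$ for $j\neq1$.*

*Proof.* Put $g=s_1+s_2$, $\sigma=\sin(\theta_1+\theta_2)$ and $\tau=c_1c_2-s_1s_2$. In the sum defining $X$ we have $s_3=\mp\sigma$ and $c_3=\pm\tau$, with the upper signs for angle sum $0$. Half-angle formulas give
$$X_0:=X|_{\delta=0}=\frac{2\sigma^2}{g^2-\sigma^2}=\frac{1+\tau}{s_1s_2},\qquad \frac{2g\sigma}{g^2-\sigma^2}=\frac{c_1+c_2}{s_1s_2}.\tag{6}$$
Hence $X_0(\theta_1,\theta_2)+X_0(\theta_1,-\theta_2)=-2$, and $G=-1$ at $\delta=0$.

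Let $s$ be the vector with entries $\sin(j\pi/N)$. Up to errors $O(\eta)$ in each entry,
$$NT=1\oplus\Big[\mathrm{diag}\big(2+\sin^2(j\pi/N)\big)-2ss^{\mathsf T}\Big],$$
where the first block belongs to $I_0$. The second block agrees with [7]. Since
$$2\sum_j\frac{\sin^2(j\pi/N)}{2+\sin^2(j\pi/N)}\ge \frac N3,$$
the Sherman–Morrison formula shows that its inverse is bounded. The error has operator norm $O(N\eta)=O(1/N)$. This proves the statements about $T$.

The first order corrections from $K_A,K_B,K_C$ add, and we denote each of them by a prime. The term $K_C$ only changes the Taylor coefficients of $V$. After a rescaling of $u$ and $P$, it changes $\gamma$ and $G$ by constants. The quadratic parts of $K_A$ and $K_B$ are already diagonal in $\hat y$, so their vertices can be read off directly. Below, $\Gamma_4'$ is evaluated at $(\theta_1,-\theta_1,\theta_2,-\theta_2)$.

*The term $K_A$.* We have
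$$K_A=\tfrac13\sum_{k\ \mathrm{even}}y_k^3-\tfrac16\sum_{k\ \mathrm{odd}}(y_{k-1}+y_{k+1})(1+y_k)^4,$$
so that
$$\gamma'=-\tfrac43\cos\theta,\qquad \Gamma_3'=1\mp2(c_1+c_2+c_3),\qquad \Gamma_4'=-8(c_1+c_2).$$
Half the frequency sum changes by $-\frac23\sum\sin2\theta_i=-\frac83s_1s_2\sigma$. Using (6),
$$X'=(c_1+c_2)\Big[-4X_0+\frac{2-4\tau}{s_1s_2}+\frac83X_0\Big].$$
The sum over $\pm\theta_2$ is $(c_1+c_2)(\frac83+8)$. Adding $\Gamma_4'$ gives $G'=\frac83(c_1+c_2)$.

*The term $K_B$.* We have
$$K_B=\tfrac12\sum_{k\ \mathrm{even}}(DV'(y))_k^2+\tfrac12\sum_{k\ \mathrm{odd}}V''(y_k)(Dy)_k^2 .$$
Put $\mathcal Q=\sum s_i^2-\sum_{i<j}s_is_j=(g+s_3)^2-3(s_1s_2+gs_3)$. Then
$$\gamma'=4\sin^2\theta,\qquad \Gamma_3'=\pm4\mathcal Q,\qquad \Gamma_4'=28(s_1^2+s_2^2)-32s_1^2s_2^2 .$$
Half the frequency sum changes by $4\sum s_i^3=12s_1s_2s_3+4\mathcal Q(g+s_3)$. Therefore
$$X'=\sum_{s_3=\mp\sigma}\Big[\frac{12s_1s_2s_3^2}{(g+s_3)^2}-\frac{4s_3\mathcal Q}{g+s_3}\Big]=16\sigma^2+12\sigma^2X_0+12s_1s_2X_0^2 .$$
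By (6), this equals $16(1-\tau^2)+12(2+3\tau-\tau^3)/(s_1s_2)$. Its sum over $\pm\theta_2$ is $-40(s_1^2+s_2^2)+32s_1^2s_2^2$. Adding $\Gamma_4'$ gives $G'=-12(s_1^2+s_2^2)$. ∎

### 3.4 The exact travelling wave

We now restore the remainder in Lemma 1. Give each $z_j$ degree 1 and $I_0$ degree 2.

**Lemma 3.** *The full Hamiltonian has a shift-invariant periodic orbit at negligible distance from $u=P=0$. In suitable analytic canonical coordinates near this orbit,*
$$K=\mathrm{const}+\omega\cdot I+\tfrac12TI\cdot I+R(z)+O_5 .\tag{7}$$
*Here $R$ contains only Umklapp monomials whose frequency sum, computed from $\omega$, is exactly zero. The vector $\omega$, the matrix $T$ and the coefficients in $R$ differ negligibly from those obtained from $K^0$.*

*Proof.* The shift acts freely by $\bar Q\to\bar Q+1$ and $w_\theta\to e^{2i\theta}w_\theta$. We pass to the quotient by this action. There the circle is a periodic orbit of $K^0$, with period $t_0\sim\eta$ and transverse multipliers
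$$\exp[-i(2\theta+t_0\Omega(\theta))].$$

Consider a product of at most four multipliers. Since $t_0=O(N^{-2})$, it lies at distance at least $1/N$ from $1$, unless the angles add up to $0$ or $\pi$. In that case the distance is comparable to $t_0|\sum\Omega(\theta_i)|$. By (5) and $|\Omega(\theta)|\ge\mathrm{const}/N$, the distance is always at least $\mathrm{const}\cdot N^{-5}$, except for opposite pairs and Umklapp quartets. In particular, the multipliers are separated from $1$ and from each other by this amount.

At the energy of the circle, the Poincaré maps of $K$ and $K^0$ differ negligibly. The implicit function theorem gives a periodic orbit of $K$. Its multipliers are simple, so they remain on the unit circle, and its symplectic Floquet coordinates are negligibly close to those of $K^0$.

We then solve the homological equations of degrees 3 and 4, keeping the action terms and the Umklapp terms. All divisors used have the lower bound above, and there are $O(N^4)$ monomials. Each of these finitely many operations thus amplifies errors by at most a fixed power of $N$.

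Finally we remove every Umklapp monomial whose exact frequency sum is nonzero, however small. This may shrink the coordinate neighbourhood, but it changes no other term of degree at most 4. ∎

We call the Umklapp quartets with exact frequency sum zero *resonant*. We cannot exclude them, and the next lemma makes it unnecessary to do so.

### 3.5 The resonant quartets

Let $\theta_*=\pi/N$ be the angle of mode 1.

**Lemma 4.** *For large $N$ the following hold.*

*(a) A resonant quartet contains no two angles with sum $0$ or $\pi$. It contains at most one angle from $\{\pm\theta_*\}$.*

*(b) Every other mode occurs in $O(\sqrt N)$ of the resonant quartets that contain $\pm\theta_*$. The coefficients of these quartets in $R$ are $O(N^{-3/2})$.*

*(c) If a resonant quartet does not contain $\pm\theta_*$, and $\theta_i=\epsilon_ij_i\pi/N$ with $\epsilon_i=\pm1$ and $1\le j_i<N$, then $\sum_i\epsilon_iT_{1j_i}\ne0$.*

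*Proof.* For an Umklapp quartet put $S_j=\sum_i\sin j\theta_i$ and $\Lambda=\sum_ic_i$. The product of the four numbers $e^{i\theta_i}$ is $-1$, so
$$\Pi(t):=\prod_i(1-te^{i\theta_i})=1-(\Lambda+iS_1)t+i\xi t^2+(\Lambda-iS_1)t^3-t^4$$
with $\xi$ real. Newton's identities, and the equation for the roots, give
$$S_2=2\Lambda S_1-2\xi,\qquad S_3=\tfrac32\Lambda S_2+O(|S_1|),\qquad \xi=2\Lambda s_i+2S_1c_i-4s_ic_i .\tag{8}$$

We first derive three estimates.

*A lower bound.* We have $|\Pi(1)|=|\xi-2S_1|$, and each factor of $\Pi(1)$ has modulus at least $2/N$. Hence $|S_1|+|S_2|\ge\mathrm{const}\cdot N^{-4}$.

*A bound for odd functions.* Let $\tilde\Pi$ be $\Pi$ with conjugated coefficients. Then
$$2i\sum_{j\ge1}S_jt^j=t\,\frac{\tilde\Pi'\Pi-\tilde\Pi\,\Pi'}{\Pi\tilde\Pi}.$$
The coefficients of the numerator are $O(|S_1|+|\xi|)$, and the $j$-th coefficient of $1/(\Pi\tilde\Pi)$ is $O(j^7)$. For every odd analytic periodic function $f$, its sine series therefore gives
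$$\Big|\sum_if(\theta_i)\Big|\le \mathrm{const}\cdot\|f\|\,(|S_1|+|S_2|).\tag{9}$$

*A bound for $\Lambda$.* Suppose $S_1=0$. Then $2\sin2\theta-2\Lambda\sin\theta+\xi$ has four zeros on the circle, counted with multiplicity. So does its derivative $8\cos^2\theta-2\Lambda\cos\theta-4$. Both roots of this quadratic must then lie in $[-1,1]$, which forces $|\Lambda|\le2$.

Now let the quartet be resonant, so that $\sum\Omega(\theta_i)$ is negligible. Apply (9) to $\Omega-2\sin\theta=O(\eta)$, and use the lower bound. We obtain
$$|S_1|=O(\eta|S_2|),\qquad |S_2|\ge\mathrm{const}\cdot N^{-4},\qquad |\Lambda|\le2+o(1).\tag{10}$$
The last inequality follows from the third estimate by compactness. In particular $S_1=O(N^{-2})$, and $|\xi|$ is comparable to $|S_2|$.

*(a)* If two angles have sum $0$ or $\pi$, then $S_1=2\sin\theta_i$ for some $i$. This contradicts $S_1=O(N^{-2})$.

If $\theta_1=\theta_2=\theta_*$, then $S_1=2\sin\theta_*+2\cos\theta_*\sin(\theta_3+\theta_*)$. This is $O(N^{-2})$ only if $\theta_3+\theta_*$ equals $-\theta_*$ or $\pi+\theta_*$. Then $\theta_4=\pi$ or $\theta_3=\pi$, which is not a mode. The case $-\theta_*$ is symmetric.

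*(b)* Fix $\theta_1=\pm\theta_*$ and $\theta_2$. We have
$$s_3+s_4=2\cos\frac{\theta_1+\theta_2}2\,\sin\Big(\theta_3+\frac{\theta_1+\theta_2}2\Big).$$
By (a), the cosine is at least $\mathrm{const}/N$ in modulus. So $S_1=O(N^{-2})$ confines the sine to an interval of length $O(1/N)$. This leaves $O(\sqrt N)$ values of $\theta_3$.

Up to a bounded combinatorial factor and a negligible error, the coefficient of the monomial is $N^{-1}|s_1s_2s_3s_4|^{1/2}\,\tilde\Gamma$, where
$$\tilde\Gamma=\Gamma_4-\sum_{j=2}^4\sum_{\theta_5}\frac{2s_5\,\Gamma_3(\theta_1,\theta_j,\theta_5)\,\Gamma_3(\theta_k,\theta_l,-\theta_5)}{\Omega(\theta_1)+\Omega(\theta_j)+\Omega(\theta_5)} .$$
Here $\{j,k,l\}=\{2,3,4\}$, and $\theta_5\equiv-\theta_1-\theta_j$ modulo $\pi$. At $\delta=0$ the two cubic vertices have opposite signs. By (5), the correction to each term is $O(\eta/|s_1s_j|)=O(1)$. Hence
$$\tilde\Gamma=-\sum_{j=2}^4X_0(\theta_1,\theta_j)+O(1)=-\frac1{s_1}\sum_{j=2}^4\frac{1+c_1c_j}{s_j}+O(1).$$

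By (8) and (10), $1/s_j=(2\Lambda-4c_j)/\xi+O(1/N)$. Also $\sum_{j=1}^4 c_j^2=2+\frac12(\Lambda^2-S_1^2)$. It follows that
$$\sum_{j=1}^4\frac{1+c_1c_j}{s_j}=\frac{4\Lambda-8c_1}{\xi}+O(1/N)=\frac2{s_1}+O(1/N).$$
Removing the term $j=1$ leaves $s_1+O(1/N)$, so $\tilde\Gamma=O(1)$. Since $|s_1|\le\pi/N$, the coefficient is $O(N^{-3/2})$.

*(c)* Up to a negligible error, the sum in question is $(2/N)\sin\theta_*\sum_is_iG(\theta_*,\theta_i)$. We may add to the last sum the negligible quantity $\sum_is_i\gamma(\theta_i)$. By Lemma 2,
$$G(\theta_*,\theta)+\gamma(\theta)=\eta\Big[\tfrac43\cos\theta-8a\sin^2\theta+c_N\Big]+O(\delta^3),$$
where $c_N$ is bounded and independent of $\theta$. Use $4\sin^3\theta=3\sin\theta-\sin3\theta$, together with (8), (9) and (10). This gives
$$\sum_is_i\big[G(\theta_*,\theta_i)+\gamma(\theta_i)\big]=\eta\Big[\tfrac23S_2+2aS_3+O(\delta|S_2|)\Big]=\eta S_2\Big[\tfrac23+3a\Lambda+O(\delta)\Big].$$
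By (3) and (10), the last bracket is at least $\frac23-6a-o(1)$, which is bounded below by a positive constant. The sum in (c) is thus at least $\mathrm{const}\cdot N^{-8}$ in modulus, and negligible errors cannot cancel it. ∎

### 3.6 The invariant tori

We now prove the theorem. Fix $N$ large enough for the preceding lemmas.

**Detuning.** The Hamiltonian $Z=\frac12TI\cdot I+R$ is homogeneous and commutes with $\omega\cdot I$. We study it near the torus on which $I_1=1$ and all other actions vanish.

Put $\mathcal J=I-e_1$, and use action–angle variables for mode 1. Give $\mathcal J_0,\mathcal J_1$ degree 2 and $z_2,\dots,z_{N-1}$ degree 1. By Lemma 4(a),
$$Z=\mathrm{const}+\nu\cdot\mathcal J+Z_3+Z_4+O_5,\qquad \nu=Te_1 .$$
Here $Z_3$ consists of the resonant monomials that contain mode 1. The term $Z_4$ consists of $\frac12T\mathcal J\cdot\mathcal J$ and the other resonant monomials.

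A monomial with angular harmonic $k$ has divisor $\nu\cdot k$. By Lemma 2, $|\nu\cdot k|\ge1/N$ whenever $k_1\ne0$ and $\sum|k_j|\le8$. We can therefore remove $Z_3$.

This creates new terms of degree 4. By Lemma 4(a), distinct monomials of $Z_3$ have distinct harmonics. The new terms that depend only on the actions thus come from the bracket of each monomial with its conjugate. By Lemma 4(b), each such bracket is a quadratic form in at most three actions, with coefficients $O(N^{-3}\cdot N)$. Each action occurs in $O(\sqrt N)$ of them. So $T$ is replaced by a symmetric matrix $T'$ with $\|T'-T\|=O(N^{-3/2})$. Since $\|T^{-1}\|=O(N)$, the matrix $T'$ is invertible.

Every other monomial of degree 4 commutes with $\omega\cdot I$ and has angle sum $0$ modulo $\pi$. If $k_1\ne0$, its divisor is nonzero, as just shown. If $k_1=0$, it is a resonant quartet without mode 1, and its divisor is nonzero by Lemma 4(c). We remove all these monomials. All generators used commute with $\omega\cdot I$, so this function is unchanged, while
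$$Z=\mathrm{const}+\nu\cdot\mathcal J+\tfrac12T'\mathcal J\cdot\mathcal J+O_5 .$$

**The KAM step.** In (7), scale all actions by a small factor $A$. Then
$$K=\mathrm{const}+A\,\omega\cdot I+A^2Z+O(A^{5/2}).$$
Apply the transformation just constructed. Set $\mathcal J=\rho\,\mathcal I$ with $\mathcal I\in[1,2]^N$, choose $A=\rho^5$, and use action–angle variables for all modes. After division by $(A\rho)^2$, which only rescales time, the Hamiltonian is
$$v_\rho\cdot\mathcal I+\tfrac12T'\mathcal I\cdot\mathcal I+O_N(\rho^{1/2}),\qquad v_\rho=\frac{\omega+A\nu}{A\rho}.$$
The error is analytic on a complex neighbourhood that does not depend on $\rho$.

We use the classical KAM theorem [14] in the following form. If $T'$ is invertible, every sufficiently small analytic perturbation of $v\cdot\mathcal I+\frac12T'\mathcal I\cdot\mathcal I$ has a set of positive measure of invariant tori with Diophantine frequencies. The smallness threshold depends on the dimension, the analyticity domain, $T'$ and the Diophantine constants. It does not depend on $v$.

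Changing $v$ only translates the set of frequencies, and one choice of Diophantine constants retains at least half the measure of every translate. For all small $\rho$ we therefore obtain a set of tori of positive Lebesgue measure. These tori approach the travelling wave as $\rho\to0$.

**The fluctuations.** On the travelling wave, and in the variables of Lemma 1, we have $J_n=0$ and $\psi_n=\Psi+n\delta$ with $\Psi$ rotating uniformly, all up to negligible errors. Undoing the transformation gives $p_n=h(\Psi+n\delta)$, again up to a negligible error. The function $h=\phi'+O(\delta^2)$ is analytic and bounded in a fixed strip.

By section 3.1, $\mathcal R[p_n^2/2]=2/7+O(N^{-2})$ on the wave. The sum $\sum_nh(\Psi+n\delta)^2$ contains only harmonics divisible by $N$, so it is constant up to an exponentially small error. By conservation of energy, $\mathcal R[U]$ is negligible. We choose $L$ so that it is at most $N^{-m}/2$.

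As $\rho\to0$, the invariant measures on the tori converge uniformly, in the weak topology, to the unique invariant probability measure on the wave. The bounds of the theorem thus hold on the tori when $\rho$ is small.

Finally, the scaling $(x,p,t)\to(\lambda x,\lambda^2p,t/\lambda)$ maps orbits to orbits and leaves $\mathcal R$ unchanged. We use it to move each torus to the surface $H=E$. Lebesgue measure is the product of the microcanonical measure and a measure in $\lambda$, so the image has positive microcanonical measure. On it the time averages contradict (1), and by Birkhoff's theorem the flow is not ergodic. ∎

## 4 Discussion

The theorem does not conflict with the numerical data of [3,5]. The tori we construct are very close to one periodic orbit, and a simulation is unlikely to start on them. What it rules out, for long rings, is the conclusion drawn from those data.

It also shows why the tests used there cannot establish ergodicity. The virial theorem gives $\overline U=E/3$ and $\sum\overline{p_n^2}=4E/3$ on every orbit. On the travelling wave all sites are equivalent, so $\overline{p_n^2}=4E/(3N)$ exactly. The nearby tori therefore pass the equipartition test of [3] to any prescribed accuracy.

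Likewise, since $\overline U$ is the same on every orbit, the microcanonical mean of $\mathcal R[U]$ is exactly $8/(3N+4)$, whether or not the flow is ergodic. The theorem gives a set of positive measure on which $\mathcal R[U]$ is far below this value. There must then be another set of positive measure on which it is above.

The result has three limitations. We have not computed $N_0$, so we do not claim that it covers the sizes $8\le N\le128$ simulated in [5]. We give no useful lower bound on the measure of the tori, and say nothing about the behaviour of most orbits. The proof also needs periodic boundary conditions, because the winding of the phase supplies the stiffness that the potential lacks.

## 5 Conclusions

The ring of quartic oscillators is not ergodic, at any energy, for every sufficiently large $N$. This holds for the coupling $\kappa=1$ used in the finite heat bath literature. The finite bath formula remains exact as an ensemble average, but as a statement about time averages it fails on a set of positive measure, both for a single kinetic energy and for the total potential energy.
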